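\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\IC}{\mathrm{IC}}
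\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\tb}{\widetilde{\beta}}

\begin{document}

\title[$\chi$-independence for singular del Pezzo surfaces]{Cohomological $\chi$-independence for singular del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the support theorem and the $\chi$-independence theorem of Maulik and Shen to moduli of one-dimensional sheaves on all del Pezzo surfaces with Du Val singularities. Among log del Pezzo surfaces, these are exactly the ones for which the support theorem holds, and $\chi$-independence itself fails on $\BP(1,1,5)$. When the anticanonical class is only nef and big, we determine the decomposition theorem for the Hilbert--Chow morphism for every Euler characteristic and every polarization. The multiplicities are branching multiplicities for the Lie algebra of the $(-2)$-curves.

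The proof uses framings along an anticanonical curve, semismall resolutions whose fibers are Lagrangian quiver varieties, and Hecke modifications.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are complex, and cohomology has rational coefficients.

\subsection{Cohomological $\chi$-independence}
Let $S$ be a normal projective surface with a polarization $L$, and let $\beta$ be an effective Weil divisor class. The \emph{cycle} of a sheaf of dimension at most one is the sum of the curves in its support, counted with multiplicities. Let $M=M^L_{\beta,\chi}$ be the moduli space \cite{Sim} of semistable sheaves with cycle in $B=|\beta|$ and Euler characteristic $\chi$. Taking cycles defines the proper Hilbert--Chow morphism
\[
h:M\to B .
\]
Here we replace $M$ by its seminormalization, which does not change its topology. The intersection complex of a reducible variety means the sum of those of its components.

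Maulik and Shen \cite[Theorems 0.1 and 0.4]{MS} proved that $Rh_*\IC_M$ has full support, and hence that $\IH^*(M)$ does not depend on $\chi$, when $S$ is a nonsingular toric del Pezzo surface and $\beta$ is ample. Yuan \cite{Yuan} removed the toric hypothesis. These results use the smoothness of the stack of semistable sheaves and the planarity of the curves in $|\beta|$. Both properties are lost when $S$ is singular.

We work under the following assumption.
\begin{enumerate}
\item[$(*)$] The surface $S$ has at worst Du Val singularities, $-K_S$ is nef and big, $K_S\cdot\beta<0$, and $|\beta|$ contains an integral curve.
\end{enumerate}
The conditions on $\beta$ hold for every nef and big Cartier class \cite{Har}, but $\beta$ need not be Cartier.

\begin{thm}\label{thm1}
Assume $(*)$ with $-K_S$ ample. For all polarizations $L,L'$ and all $\chi,\chi'\in\BZ$, there is a graded isomorphism
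\[
\IH^*(M^L_{\beta,\chi})\simeq \IH^*(M^{L'}_{\beta,\chi'})
\]
compatible with the perverse and the Hodge filtrations.
\end{thm}

\subsection{A support theorem}\label{sec0.2}
Theorem \ref{thm1} follows from a formula for $Rh_*\IC_M$ which holds under $(*)$ alone.

Let $f:X\to S$ be the minimal resolution. For $\gamma\in\Pic(X)$ put
\[
k(\gamma)=-K_X\cdot\gamma,\qquad g_\gamma=\tfrac12\gamma\cdot(\gamma+K_X)+1 .
\]
We call $\gamma$ \emph{integral} if $k(\gamma)>0$ and $|\gamma|$ contains an integral curve. The general member of $|\gamma|$ is then nonsingular (Lemma \ref{severi}). If $\pi$ denotes the family of nonsingular members, we set
\[
\CP_\gamma=\bigoplus_{i=0}^{2g_\gamma}\IC_{|\gamma|}\bigl(\wedge^iR^1\pi_*\BQ\bigr)[g_\gamma-i].
\]
Let $\tb$ be the class of the strict transform of a general member of $|\beta|$. It is integral, and $f_*$ identifies $|\tb|$ with $B$. If $\beta$ is Cartier, then $\t\beta=f^*\beta$.

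The $(-2)$-curves on $X$ are the simple roots of a root system $\Phi\subset\Pic(X)$ of type ADE. Let $\Fg$ be the corresponding semisimple Lie algebra. A class $\lambda\in\Pic(X)$ defines a weight of $\Fg$, whose value on the coroot of a $(-2)$-curve $R$ is $\lambda\cdot R$. Adding $R$ to a class therefore lowers its weight by a simple root. We write $\lambda\le\gamma$ if $\gamma-\lambda$ is a sum of $(-2)$-curves. An integral class $\lambda$ is dominant, and $V(\lambda)$ denotes the irreducible representation with this highest weight.

The Euler characteristic and the polarization enter through
\[
\mu=\frac{\chi}{L\cdot\beta},\qquad \Phi_\mu=\{\alpha\in\Phi:\ \mu\, f^*L\cdot\alpha\in\BZ\}.
\]
Let $\Fg_\mu\subset\Fg$ be the reductive subalgebra spanned by the Cartan subalgebra and the root spaces of $\Phi_\mu$. Its positive roots are the effective ones, and its irreducible representations are denoted by $V_\mu(\gamma)$. We define
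\[
m_\mu(\lambda,\gamma)=\dim\Hom_{\Fg_\mu}\bigl(V_\mu(\gamma),V(\lambda)\bigr).
\]

\begin{thm}\label{thm2}
Assume $(*)$. For every $L$ and $\chi$, the space $M$ is irreducible of dimension $\tb^2+1$, and in $D^b\mathrm{MHM}(B)$ we have
\begin{equation}\label{main}
Rh_*\IC_M\simeq\bigoplus_{\lambda\le\tb,\ \lambda\ \mathrm{integral}}
\bigl(\iota_{\lambda*}\CP_\lambda(g_\lambda-g_{\tb})\bigr)^{\oplus m_\mu(\lambda,\tb)} .
\end{equation}
Here $\iota_\lambda:|\lambda|\hookrightarrow|\tb|=B$ adds the fixed divisor $\tb-\lambda$. In particular,
\begin{equation}\label{full}
Rh_*\IC_M\simeq\CP_{\tb}
\end{equation}
if $-K_S$ is ample, or if $\chi=0$.
\end{thm}

In the last two cases we have $\Phi_\mu=\Phi$, so only $\lambda=\tb$ contributes to \eqref{main}. Theorem \ref{thm1} is obtained from \eqref{full} by passing to cohomology.

If $-K_S$ is not ample, \eqref{main} gives the exact dependence on $\chi$. For example, suppose that $S$ is nonsingular, $R$ is a $(-2)$-curve, and $\beta-R$ is integral. Then $R+|\beta-R|$ is a support if and only if $\mu L\cdot R\notin\BZ$.

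The formula also computes Betti numbers. Put $p_\lambda(t)=\sum_j\dim H^{j-\lambda^2-1}(|\lambda|,\CP_\lambda)\,t^j$.

\begin{cor}\label{betti}
Let $X'$ be a nonsingular del Pezzo surface obtained by deforming $X$, and let $\gamma$ be an integral class on $X$. The moduli space $M_{\gamma,1}$ of $X'$ has Poincar\'e polynomial
\[
\sum_{\lambda\le\gamma,\ \lambda\ \mathrm{integral}}\dim V(\lambda)_\gamma\; t^{\gamma^2-\lambda^2}p_\lambda(t).
\]
\end{cor}

These identities are triangular. Together with \eqref{main}, they express all intersection Betti numbers under $(*)$ through Betti numbers for nonsingular del Pezzo surfaces.

\subsection{Related work}
Toda \cite{Toda} formulated $\chi$-independence for BPS sheaves on Calabi--Yau threefolds. Kinjo and Koseki \cite{KK} proved it for local curves. Davison, Hennecart, Kinjo, Schiffmann and Vasserot \cite{DHKSV} proved it for nonsingular symplectic surfaces by means of Hecke operators, and they report an independent proof by Groechenig, Wyss and Ziegler. We do not use these theorems.

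Additional supports for the canonical Hitchin system were found in \cite{dCHM}. Mauri and Migliorini \cite{MM} showed that over reduced spectral curves they disappear in degree zero, and Chen \cite{Chen} proposes an extension to the whole Hitchin base. The case $\chi=0$ of \eqref{full} is an analogue of this phenomenon.

Actions of the Lie algebra of $(-2)$-curves on the homology of moduli of sheaves were constructed by Nakajima \cite{Nak03} and Yoshioka \cite{Yos}, and Proposition \ref{semismall} is close to their work. The principal new step here is Theorem \ref{zero}, which says that the highest weight parts have full support.

\subsection{Non-Gorenstein surfaces}
One would like Theorem \ref{thm1} and \eqref{full} to hold on every log del Pezzo surface. Both extensions are false.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $S$ be a normal projective surface which is not Gorenstein, and let $\beta$ be a sufficiently ample Cartier class. For every $\chi$, the complex $Rh_*\IC_M$ has a support of codimension one.
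\item For $S=\BP(1,1,5)$ and $\beta=\CO(5)$, the graded spaces $\IH^*(M_{\beta,1})$ and $\IH^*(M_{\beta,2})$ are not isomorphic.
\end{enumerate}
\end{thm}

Gorenstein log terminal surface singularities are Du Val. Hence \emph{a log del Pezzo surface satisfies \eqref{full} for all ample Cartier classes if and only if its singularities are Du Val}.

\begin{proof}
(1) Let $Z\subset B$ be the hyperplane of curves through a non-Gorenstein point. Its general member $C$ is integral and not Gorenstein; let $g$ be its arithmetic genus. Let $M^\circ$ be the component of $M$ containing the line bundles on nonsingular curves. The relative dualizing sheaf of the universal curve is flat and commutes with base change, and line bundles on $C$ extend to nearby curves. So $M^\circ$ contains the sheaves $A$ and $A\otimes\omega_C$, for all line bundles $A$ of the appropriate degrees. Since $\mathcal{E}nd(\omega_C)=\CO_C$, they form two disjoint families of dimension $g$.

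The fiber of $M^\circ$ over $C$ thus has at least two components of dimension $g$. They sweep out divisors as $C$ moves in $Z$, so the normalization of $M^\circ$ is generically nonsingular along them. Lift them to a resolution and project their classes to the summand $\IC_{M^\circ}$. We obtain two classes of degree $\dim B-g$ in the costalk of $Rh_*\IC_{M^\circ}$ at $C$. They are independent, as one sees on the nonsingular locus. At a general point of a divisor, an intersection complex with full support has its costalk in degree $\dim B$. So among the summands $\IC(\wedge^iR^1\pi_*\BQ)[g-i]$, only $i=0$ contributes in degree $\dim B-g$, and it contributes one dimension. Therefore $Z$ is a support.

(2) The surface is the cone over a rational normal quintic. A pure subcurve $C$ of degree $j\le5$ has ideal $\CO(-j)$, so $\chi(\CO_C)=1$. A sheaf in $M_{\beta,1}$ has a section, and stability forces this section to generate it. Hence $\dim M_{\beta,1}\le\dim B=6$.

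Now take five distinct rulings $\ell_i$ and a general plane $W\subset\BC^5$. Let $F_W\subset\bigoplus\CO_{\ell_i}$ consist of the sections whose values at the vertex lie in $W$. Then $\chi(F_W)=2$. A saturated subsheaf on $j$ of the rulings has Euler characteristic $\max(0,j-3)$, so $F_W$ is stable. It determines $W$ up to the action of $(\BC^*)^5$. Thus $\dim M_{\beta,2}\ge5+6-4=7$, and the two spaces have different $\IH^{*}$ in the top degree.
\end{proof}

\subsection{Plan of the paper}
Section 1 gives a criterion for supports in terms of costalks. Section 2 relates sheaves on $S$ and on $X$, and proves irreducibility. Section 3 reduces Theorem \ref{thm2} to Euler characteristic zero on $X$. That case is settled in Section 4, and Section 5 concludes the proof.

\section{Supports and costalks}

\subsection{Overview}
From now on $S$ is a surface as in $(*)$. Unless we say that $(*)$ holds, $\beta$ is any effective class with $k=-K_S\cdot\beta>0$.

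A curve, or a sheaf of dimension at most one, is called \emph{null} if its cycle has degree zero against the canonical class. The integral null curves on $X$ are the $(-2)$-curves, and their intersection matrix is negative definite. The system $|-K_X|$ has positive dimension and an integral general member $D$ \cite{Dem}. Such a $D$ misses the $(-2)$-curves, so $G\otimes K_X\simeq G$ for every null sheaf $G$.

In any linear system on $S$ or $X$, we denote by $B^\flat$ the open set of cycles
\[
C_0+(\text{a null cycle}),\qquad C_0\ \text{integral and not null}.
\]
We prove a form of Ng\^o's inequality \cite{Ngo} which needs no relative Picard scheme. Then we combine it with the Severi inequality, following \cite{CL,MS}. The decomposition theorem \cite{BBD,Saito} is used throughout.

\subsection{The Severi inequality}
\begin{lem}\label{severi}
A family of distinct integral curves on $X$, of geometric genus $a$ and of class $\gamma$ with $k(\gamma)>0$, has dimension at most $a-1+k(\gamma)$. If $\gamma$ is integral, then $\dim|\gamma|=g_\gamma-1+k(\gamma)$, and a general member of $|\gamma|$ is nonsingular.
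\end{lem}

\begin{proof}
This is classical. Let $\nu:\widetilde C\to X$ normalize a general member. The tangent space of the family embeds in the sections of the normal sheaf of $\nu$ modulo torsion. This is a subsheaf of $\omega_{\widetilde C}\otimes\nu^*K_X^{-1}$, which has $a-1+k(\gamma)$ independent sections. The formula for $\dim|\gamma|$ follows from $H^1(\CO_X)=H^1(\CO_C(C))=0$ for an integral member $C$. Comparing the two numbers gives the last claim.
\end{proof}

\subsection{Negligible classes}
Fix an irreducible closed subvariety $Z\subset B$ of dimension $z$ and a general point $b\in Z$. For a constructible complex $\CK$ defined near $b$, write $H^j_b(\CK)=H^j(i_b^!\CK)$. We call a class \emph{negligible} if it lies in the kernel of
\[
H^j_b(\CK)\to H^j_b(\CK|_Z),
\]
and we denote the image of this map by $W^j(\CK)$. Every morphism of complexes preserves negligible classes.

If $\CK$ is semisimple, then $W^*(\CK)$ is the costalk of the sum of the summands with support $Z$. Indeed, for an intersection complex with larger support, $i_Z^!$ and $i_Z^*$ lie near $b$ in degrees $>-z$ and $<-z$ respectively. If $\CK$ is also self-dual, then
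\begin{equation}\label{sym}
\dim W^j(\CK)=\dim W^{2z-j}(\CK).
\end{equation}

\subsection{Flat line bundles}
Let $Y$ be either $M$ or the closure of its stable locus, and put $\CK=Rh_*\IC_Y$. Write $b=\sum m_iC_i$, and let $a$ be the sum of the geometric genera of the $C_i$.

Choose an analytic neighborhood $U\subset S$ which retracts onto $\bigcup C_i$. The torus $\BT=H^1(U,\BZ)\otimes\BC^*$ parameterizes flat line bundles on $U$. Over a neighborhood of $b$ it acts holomorphically on $Y$ by tensor product, preserving $h$ and $\IC_Y$. Pulling back by the action and contracting with $x\in H_1(\BT)=H^1(U)$ gives a morphism
\[
\partial_x:\CK\to\CK[-1]
\]
near $b$. The same construction acts on cohomology classes of $Y$, and the Leibniz rule holds for cup products.

\begin{prop}\label{support}
Suppose that $Z$ is a support of $\CK$ and that $H^j_b(\CK)=0$ for $j<k-1$. Then:
\begin{enumerate}
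\item $b\in B^\flat$ and $W^{k-1}(\CK)\ne0$;
\item a class in $H_b^j(\CK)$ with $j>k-1$ which is killed by all $\partial_x$ is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta\in H^2(M)$ be the class of Simpson's polarization. Up to a scalar it is
\[
P(n_1)\,c_1\bigl(R\Gamma(E(n_2))\bigr)-P(n_2)\,c_1\bigl(R\Gamma(E(n_1))\bigr),\qquad n_2\gg n_1\gg0,
\]
where $P$ is the Hilbert polynomial. In the Grothendieck group of $\bigcup C_i$, a sheaf with cycle $b$ equals $\sum m_i[\CO_{\widetilde C_i}]$ plus classes of points. By Riemann--Roch, the locally constant function $\partial_x\partial_{x'}\Theta$ is therefore a fixed nonzero multiple of
\[
\sum_i m_i\int_{\widetilde C_i}x\cup x' .
\]
This form has rank $2a$. So there are $x_1,\dots,x_{2a}$ and degree one classes $y_j=\partial_{x'_j}\Theta$ such that
\[
\partial_{x_i}y_j+y_j\partial_{x_i}=\delta_{ij}
\]
on $W^*(\CK)$. If $w\neq0$ in $W^j(\CK)$ is killed by all $\partial_x$, then $y_1\cdots y_{2a}w\ne0$, because applying the $\partial_{x_i}$ returns $\pm w$. By \eqref{sym} and the hypothesis,
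\begin{equation}\label{amp}
j+2a\le 2z-(k-1).
\end{equation}

This applies to the lowest degree $j_0\geq k-1$ of $W^*(\CK)$ and gives $z\ge a+k-1$. Null curves are rational and rigid, so Lemma \ref{severi} gives
\[
z\le a+\sum_{C_i\ \text{not null}}\bigl(-K_S\cdot C_i-1\bigr).
\]
As $k=-\sum m_iK_S\cdot C_i$, the two inequalities force $b\in B^\flat$ and $z=a+k-1$. Now \eqref{amp} reads $j\le k-1$, which proves $j_0=k-1$ and (2).
\end{proof}

\section{Moduli of 1-dimensional sheaves}

\subsection{Overview}
We bound the dimension of the stack of sheaves on $X$ with a fixed cycle. Then we construct a nonsingular variety which is projective over $M$ and has fibers of controlled dimension over $B$.

\subsection{Sheaves with a fixed cycle}
For an effective divisor $b$ on $X$, let $\FM_{b,\chi}$ be the stack of pure sheaves with cycle $b$ and Euler characteristic $\chi$.

\begin{lem}\label{fiber}
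Let $C\subset X$ be an integral curve with ideal $I_C$, and let $F'$ be a sheaf with cycle $b'$. Consider the stack of extensions
\[
0\to F'\to F\to G\to0,\qquad F'=I_CF,
\]
where the $\CO_C$-module $G$ has rank $n$ and Euler characteristic $d$, and is locally free near the singular points of $C$. If it is nonempty, this stack has pure dimension $n^2(g_C-1)+nC\cdot b'$. It is irreducible when $C$ is nonsingular.
\end{lem}

\begin{proof}
Let $i:C\to X$ be the inclusion. The complex $E=i^!F'[1]$ has cohomology sheaves $A=\ker(F'\to F'(C))$ in degree $-1$ and $A'=F'(C)|_C$ in degree $0$. An extension is a map $\varphi:G\to E$. The condition $F'=I_CF$ says that $G\to A'$ is surjective, or equivalently that the cone of $\varphi$ is $J[1]$ for a sheaf $J$.

The infinitesimal automorphisms, deformations and obstructions of $(G,\varphi)$ lie in $\Ext^j_C(G,J)$ for $j=0,1,2$. The last group vanishes, since $G$ has local projective dimension at most one and is generically free. So the stack is smooth of dimension $-\chi_C(G,J)=-\chi_C(G,G)-\chi_X(G,F')$, which is the stated number.

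If $C$ is nonsingular, then $E\simeq A[1]\oplus A'$. One first chooses $\ker(G\to A')$ in an irreducible stack of coherent sheaves on $C$, then the extension $G$, and then a class in $\Ext^1_C(G,A)$. The last two choices form vector bundle stacks.
\end{proof}

The following estimate is due to Maulik and Shen for toric curves, and to Yuan \cite{Yuan} in general. We include a short proof.

\begin{prop}\label{dim}
We have $\dim\FM_{b,\chi}\le g_b-1$.
\end{prop}

\begin{proof}
Suppose that $b=b'+b''$, where the summands have no common component. As in \cite[Section 2.5]{MS}, a pure sheaf with cycle $b$ is canonically an extension of pure sheaves with cycles $b'$ and $b''$, and the space of extensions has dimension $b'\cdot b''$. So we may assume $b=mC$, and we argue by induction on $m$.

Since $K_X\cdot C\le0$, we have $n^2(g_C-1)\le g_{nC}-1$. Lemma \ref{fiber} thus proves the bound, for every $\chi$, on the locus where $F|_C$ is locally free near the singular points of $C$.

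Fix a singular point $p$. Let $\ell$ be the rank of $F|_C$, and let $r\ge\ell$ be the minimal number of generators of $F_p$. Let $c$ be the least colength of a submodule of $F_p$ generated by $\ell$ elements. The number $c$ is finite, and upper semicontinuous when $\ell$ is constant. It vanishes exactly when $r=\ell$, that is, when $F|_C$ is free at $p$.

Let $\Lambda$ be an irreducible locally closed substack on which these numbers are constant and $c>0$. The subsheaves $F_-\subset F$ with quotient $\CO_p$ form a $\BP^{r-1}$-bundle over $\Lambda$. Some $F_-$ has a smaller value of $c$, hence so does the general one. Let $\Lambda_-$ be the locus swept out by the general $F_-$, and let $r_-$ be its number of generators. A pure sheaf has a square presentation matrix, so $\dim\Ext^1(\CO_p,F_-)=r_-$. It follows that
\[
\dim\Lambda+r\le\dim\Lambda_-+r_- .
\]
After finitely many steps the number of generators is $\ell$, and the dimension is at least $\dim\Lambda$. Treating the singular points one after another, we arrive in the locus already considered.
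\end{proof}

\subsection{Sheaves on the resolution}
For a sheaf $F$ of dimension at most one on $X$, put
\[
\theta(F)=\chi(F)-\mu\,f^*L\cdot c_1(F).
\]
We define $\theta$ on $S$ in the same way. Let $\CA$ be the category of sheaves $F$ on $X$ with $\theta(F)=0$ and $\theta(F')\le0$ for all $F'\subset F$. It is an abelian category of finite length, closed under extensions. Let $\CC\subset\CA$ be the Serre subcategory of null objects.

We use repeatedly that $R^1f_*$ vanishes on every quotient of a sheaf $f^*E$. This holds because the singularities are rational and the fibers of $f$ have dimension at most one.

\begin{lem}\label{push}
\begin{enumerate}
\item If $F\in\CA$, then $R^1f_*F=0$, and $f_*F$ is zero or semistable of slope $\mu$.
\item Let $E$ be semistable of slope $\mu$. Let $F$ be either $f^*E$, or a quotient of $f^*E$ with $\chi(F)=\chi(E)$ such that $f_*c_1(F)$ is the class of $E$. Then $f_*F=E$ and $F\in\CA$.
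\item An object $F\in\CA$ satisfies $\Hom(F,\CC)=0$ if and only if $f^*f_*F\to F$ is surjective and $f_*F$ has no nonzero null quotient of slope $\mu$. In this case $\Ext^2(F,F)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $R^1f_*F\ne0$, formal functions and duality give a nonzero map $F\to\omega_Z$ for an exceptional divisor $Z$. Its image has $H^0=0$ and $H^1\ne0$. It is a quotient of $F$ with $\theta<0$, which is impossible. Next, for $E'\subset f_*F$ let $F'\subset F$ be the image of $f^*E'$. Then $E'$ has finite colength in $f_*F'$, so $\theta(E')\le\theta(F')\le0$. We note that if $\theta(E')=0$, then $F'\in\CA$ and $f_*F'=E'$.

(2) The map $E\to f_*F$ is an isomorphism outside finitely many points, and it is injective by purity. It is surjective for $F=f^*E$ by a local presentation of $E$, and in the other case by comparing Euler characteristics. For $F'\subset F$ we have $\theta(F')\le\theta(f_*F')\le0$.

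(3) Put $E=f_*F$. Suppose that $\Hom(F,\CC)=0$, and let $E'\subset E$ have $\theta(E')=0$ and $E/E'$ null. Then $F/F'\in\CC$ in the notation of (1). Hence $F'=F$ and $E'=E$, which gives both conditions. Conversely, assume the two conditions. A quotient $G\in\CC$ of $F$ has $f_*G=0$ by (1). It is generated by $f^*f_*G$, so it vanishes.

Finally, $\Ext^2(F,F)^\vee=\Hom(F,F\otimes K_X)$ embeds in $\Hom(E,E\otimes K_S)$. The image $I$ of a map in the last group satisfies $0\le\theta(I)\le K_S\cdot[I]\le0$. It is a null quotient with $\theta=0$, so $I=0$.
\end{proof}

\subsection{Null sheaves and quiver varieties}
\begin{lem}\label{null}
The classes $\alpha_i$ of the simple objects $s_i$ of $\CC$ are the simple roots of $\Phi_\mu$, each occurring once. The category $\CC$ is equivalent to the category of finite-dimensional modules over the preprojective algebra of $\Phi_\mu$.
\end{lem}

\begin{proof}
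Serre duality and Riemann--Roch give
\[
\dim\Ext^1(s_i,s_j)=\alpha_i\cdot\alpha_j+2\delta_{ij}.
\]
The root lattice is even and negative definite, so the $\alpha_i$ are distinct positive roots with pairwise nonnegative intersections. In particular they are linearly independent. They lie in $\Phi_\mu$ because $\theta(s_i)=0$.

We must show that each positive $\alpha\in\Phi_\mu$ is the class of an object of $\CC$. Put $d=\mu f^*L\cdot\alpha$. Since $H^2(X,T_X)=0$, we can deform $X$ so that $\alpha$ becomes the class of a single $(-2)$-curve \cite{BW}. Line bundles on this curve are stable. By properness of relative moduli spaces, for each polarization $L'$ on $X$ there is an $L'$-semistable sheaf $G$ with class $\alpha$ and $\chi(G)=d$. If $f^*L\cdot\alpha=0$, then $G\in\CC$. Otherwise take the ray of $L'$ close to that of $f^*L$. Subsheaves of $G$ have finitely many possible cycles, and $\theta$ has discrete values, so again $G\in\CC$.

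For the second claim we use Davison's formality theorem \cite{Dav}. It shows that on a surface with trivial canonical bundle, a collection of properly supported sheaves with $\Hom(s_i,s_j)=\BC^{\delta_{ij}}$ has a formal derived endomorphism algebra. Their extension closure is then the category of nilpotent modules over the preprojective algebra of the Ext quiver. We apply this on $X\setminus D$. In type ADE all modules are nilpotent.
\end{proof}

\begin{lem}\label{quiver}
Let $F_0$ be a direct sum of non-null simple objects of $\CA$, with class $\lambda$. Then $\lambda$ is dominant for $\Phi_\mu$. Let $\gamma=\lambda+\sum v_i\alpha_i$ with $v_i\ge0$. The extensions
\[
0\to G\to F\to F_0\to0,\qquad G\in\CC,\quad c_1(F)=\gamma,\quad \Hom(F,\CC)=0,
\]
are parameterized by a projective variety of pure dimension $g_\gamma-g_\lambda$ with $\dim V_\mu(\lambda)_\gamma$ irreducible components.
\end{lem}

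\begin{proof}
The functors $\Hom(F_0,-)$ and $\Ext^2(F_0,-)$ vanish on $\CC$. Hence $\Ext^1(F_0,-)$ is exact on $\CC$, and it is represented by a projective object $P$. The projective cover of $s_i$ occurs in $P$ with multiplicity $w_i=\dim\Ext^1(F_0,s_i)=\lambda\cdot\alpha_i$. An extension is a map $P\to G$, and $\Hom(F,\CC)=0$ says that this map is surjective.

By Lusztig \cite{Lus98}, the variety of quotients of $P$ with dimension vector $v$ is homeomorphic to the Lagrangian quiver variety $\mathfrak L(v,w)$. By Nakajima \cite{Nak94,Nak98}, the number of its components is the stated weight multiplicity, and each has dimension
\[
\sum v_iw_i+\tfrac12\Bigl(\sum v_i\alpha_i\Bigr)^2=\tfrac12(\gamma^2-\lambda^2)=g_\gamma-g_\lambda.\qedhere
\]
\end{proof}

\subsection{Moduli of framed sheaves}
Let $\gamma\in\Pic(X)$ satisfy $f_*\gamma=\beta$. Let $\FN_\gamma$ be the stack of objects $F\in\CA$ with class $\gamma$ and $\Hom(F,\CC)=0$. It is open in the stack of sheaves on $X$, and by Lemma \ref{push} it is smooth of dimension $\gamma^2$. The functor $f_*$ maps it to $M$.

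We use a variant of the framings in \cite{Mein} and \cite[Section 3.3]{MS}. Choose an integral curve $D\in|-K_X|$, which we also regard as a curve on $S$. Let $B_D\subset B$ be the open set of cycles not containing $D$. These open sets cover $B$. On pure sheaves whose cycles do not contain $D$, the functor $E\mapsto H^0(E|_D)$ is exact and vanishes precisely on null sheaves. Over $B_D$ it defines a vector bundle $\mathcal V$ of rank $k$ on $\FN_\gamma$.

\begin{prop}\label{framed}
Over $B_D$, let $N^\fr_\gamma$ be the open substack of $\mathcal V^{\oplus k}$ formed by the tuples $(F,u_1,\dots,u_k)$ such that no proper subsheaf $E'\subset f_*F$ with $\theta(E')=0$ has all $u_j$ in $H^0(E'|_D)$. Then $N^\fr_\gamma$ is a nonsingular scheme of dimension $\gamma^2+k^2$. It is projective over $h^{-1}(B_D)$ and surjects onto $\FN_\gamma$ over $B_D$.
\end{prop}

\begin{proof}
Write $M=Q/\!/\mathrm{GL}_m$, where $Q$ is the semistable locus of a Quot scheme. The space of tuples $(E\in Q,\,u_1,\dots,u_k\in H^0(E|_D))$ is affine over $M$. Its quotient is again $M$, because the center scales the $u_j$. We apply King's criterion \cite{King} to the determinant character, locally on $M$.

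A one-parameter subgroup has a limit in $Q$ exactly when it comes from a filtration $E_{\ge j}$ by subsheaves with $\theta=0$. The vectors have a limit exactly when they come from $E_{\ge0}$. Hence stability and semistability both say that no proper subsheaf with $\theta=0$ contains all the vectors. Such tuples have no automorphisms, so they form a fine moduli scheme $M^\fr$, projective over $M$. Their sheaves have no nonzero null quotient of slope $\mu$.

Over $M^\fr$, take the relative Quot scheme of quotients of $f^*E$ with invariants $(\gamma,\chi)$. Since $R^1f_*$ vanishes on these quotients, $f_*$ preserves flat families and commutes with base change. Lemma \ref{push} therefore identifies the Quot scheme with $N_\gamma^\fr$. For surjectivity, let the $u_j$ be a basis.
\end{proof}

\subsection{Irreducibility}
\begin{thm}\label{irred}
Under $(*)$, the stack $\FN_{\tb}$ is irreducible and surjects onto $M$, and $\dim M=\tb^2+1$.
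\end{thm}

\begin{proof}
Put $g=g_{\tb}$. We have $\tb^2=(g-1)+\dim|\tb|$. By Proposition \ref{dim}, every component of $\FN_{\tb}$ dominates $|\tb|$. The fiber over a general curve is a component of its Picard stack, and $f_*$ is injective on it. It remains to prove surjectivity.

A coset of a root lattice contains a least dominant weight. So among the $f$-nef classes lifting $\beta$ there is a largest one, say $\gamma=\tb+\delta$ with $\delta\ge0$ exceptional. If $\delta\neq0$, then $\gamma^2-\tb^2=2\gamma\cdot\delta-\delta^2>0$. Riemann--Roch would give $\dim|\gamma|>\dim B$, although $|\gamma|$ injects into $B$. Thus $\tb$ is the largest $f$-nef lift of $\beta$.

Let $E$ represent a point of $M$. Let $F_0$ be the sum of the non-null Jordan--H\"older factors of $f^*E\in\CA$, and let $\lambda$ be its class. The simple objects killed by $f_*$ are the sheaves $\CO_R(-1)$ with $R$ exceptional. The sum $\lambda'$ of the classes of all other factors of $f^*E$ lifts $\beta$. It is $f$-nef, since distinct simple objects, one of them null, have nonnegative intersection. Hence $\lambda'\le\tb$.

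It follows that $\tb=\lambda+\sum v_i\alpha_i$ with $v_i\ge0$, where $v_i$ is the multiplicity of $s_i$ in $f^*E$ whenever $f_*s_i\ne0$. As $\tb$ is dominant, it is a weight of $V_\mu(\lambda)$. Lemma \ref{quiver} produces $F\in\FN_{\tb}$ such that $f_*F$ is S-equivalent to $E$.
\end{proof}

\section{Intersection cohomology complexes}

\subsection{Reduction to $B^\flat$}
\begin{prop}\label{flat}
Under $(*)$, every support of $Rh_*\IC_M$ meets $B^\flat$.
\end{prop}

\begin{proof}
Work over $B_D$, and put $N=N^\fr_{\tb}$ and $g=g_{\tb}$. The map $N\to M$ is projective and surjective, with general fiber $\BP^{k^2-1}$. Hence $\IC_M[k^2-1]$ is a summand of the direct image of $\BQ_N[\dim N]$.

The costalk at $b$ of the further direct image to $B$ is $H_{\dim N-j}(N_b)$ in degree $j$. We have $\dim N=2g-2+k+k^2$, and $\dim N_b\le g-1+k^2$ by Proposition \ref{dim}. So this group vanishes for $j<k-k^2$. Therefore $H^j_b(Rh_*\IC_M)=0$ for $j<k-1$, and Proposition \ref{support} applies.
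\end{proof}

\emph{In the rest of this section and in Section 4, all moduli spaces of non-null sheaves and all complexes are restricted to $B^\flat$.}

\subsection{A semismall map}
Let $\gamma$ be a class with $k=k(\gamma)>0$ and $\chi=\mu f^*L\cdot\gamma\in\BZ$. An object $F$ of $\FN_\gamma$ now has exactly one non-null Jordan--H\"older factor $F_0$, and $F_0$ is a quotient of $F$. An endomorphism which is zero on $F_0$ has image in $\CC$, so $F$ has only scalar endomorphisms.

Thus $\FN_\gamma$ is a $\mathbb G_m$-gerbe over a smooth algebraic space $N_\gamma$ of dimension $\gamma^2+1$. The framing condition says only that some $u_j$ is nonzero, so $N_\gamma^\fr\to N_\gamma$ is a projective bundle over $B_D$. By Proposition \ref{framed}, the map
\[
\rho:N_\gamma\to M^L_{f_*\gamma,\chi}
\]
is proper and satisfies the decomposition theorem.

Let $N^s_\gamma\subset N_\gamma$ be the open set of simple objects of $\CA$. Let $I_\gamma$ be the intersection complex of the closure of $\rho(N^s_\gamma)$. We define complexes on $B^\flat\subset|\gamma|$ by
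\[
\CG^\mu_\gamma=R(h\rho)_*\BQ_{N_\gamma}[\gamma^2+1],\qquad \CI^\mu_\gamma=Rh_*I_\gamma .
\]
A complex attached to $\lambda\le\gamma$ will be pushed forward by adding the null cycle $\gamma-\lambda$, and Tate twisted by $(g_\lambda-g_\gamma)$. We omit both operations from the notation.

\begin{prop}\label{semismall}
We have
\begin{equation}\label{ss}
\CG^\mu_\gamma\simeq\bigoplus_\lambda V_\mu(\lambda)_\gamma\otimes\CI^\mu_\lambda,
\end{equation}
where $\lambda$ runs over the $\Phi_\mu$-dominant classes with $\gamma-\lambda\in\sum\BZ_{\ge0}\alpha_i$.
\end{prop}

\begin{proof}
If $F_0\in\CA$ is simple and not null, then $f_*F_0$ is stable by the proof of Lemma \ref{push}(1). It determines $F_0$ as the non-null factor of $f^*f_*F_0$. So the image of $\rho$ is a disjoint union of injective images of the spaces $N^s_\lambda$, and the fibers of $\rho$ are the varieties of Lemma \ref{quiver}. Since
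\[
\dim N_\lambda^s+2(g_\gamma-g_\lambda)=\dim N_\gamma,
\]
the map $\rho$ is semismall and all these strata are relevant.

The projective object in the proof of Lemma \ref{quiver} has constant isomorphism type along $N^s_\lambda$. Its automorphism group is the unit group of an algebra, hence connected. So the components of the fibers have no monodromy. The decomposition theorem for semismall maps \cite[Section 8.9]{CG} gives one copy of $I_\lambda$ for each component of the fiber. Now apply $Rh_*$.
\end{proof}

\subsection{Wall-crossing}
For $\mu=0$, the category $\CA$ and the space $N_\gamma$ depend only on $X$.

\begin{prop}\label{wall}
We have $\CG^\mu_\gamma\simeq\CG^0_\gamma$.
\end{prop}

\begin{proof}
Among null sheaves on $X$, let $\CT_\mu$ consist of those whose nonzero quotients all have $\theta>0$. Let $\CF_\mu$ consist of those whose subsheaves all have $\theta\le0$. This is a torsion pair, and $\CT_\mu$ decreases with $\mu$. For any integer $d$, let $\FN^\mu_{\gamma,d}$ be the stack of sheaves with cycle in $B^\flat\subset|\gamma|$ and Euler characteristic $d$ such that
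\[
\Hom(\CT_\mu,F)=0=\Hom(F,\CF_\mu).
\]
Every subsheaf of $F$ either is null or has null quotient. Hence these stacks are of finite type, and $\FN^\mu_{\gamma,\chi}=\FN_\gamma$.

\medskip
\noindent\textbf{Step 1: Changing $d$.}
Let $q:\Sigma\to B^\flat$ be the open part of the universal curve formed by the nonsingular points of the fibers which lie on no $(-2)$-curve. The map $q$ is smooth and surjective with connected fibers. Over $\Sigma$, twisting by the tautological point identifies $\FN^0_{\gamma,d}$ with $\FN^0_{\gamma,d+1}$. So each of these stacks is a gerbe over a smooth space which is proper over $B^\flat$. The functor $q^*[1]$ is fully faithful on perverse sheaves \cite[4.2.5]{BBD}, and therefore on Hodge modules. By the decomposition theorem, the direct images for all $d$ are isomorphic to $\CG^0_\gamma$.

\medskip
\noindent\textbf{Step 2: Changing $\mu$.}
We use a standard motivic Hall algebra argument; see \cite{Bri}. For a constructible family $\FX$ of sheaves, put
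\[
\langle\FX\rangle=\sum_{\gamma,d}\BL^{-\gamma^2/2}\,[\FX_{\gamma,d}\to|\gamma|]\,t^d .
\]
The coefficients lie in relative Grothendieck groups of stacks, and addition of divisors gives a commutative product. Suppose that $\FX$ consists of all extensions of sheaves $F''\in\FX''$ by sheaves $F'\in\FX'$, each in a unique way, and that always $\Ext^2(F'',F')=0$. Since $-\chi(F'',F')=c_1(F')\cdot c_1(F'')$, we then have $\langle\FX\rangle=\langle\FX'\rangle\langle\FX''\rangle$.

Let $\mu_1>\mu_2$, and put $\CW=\CT_{\mu_2}\cap\CF_{\mu_1}$. The sheaves in $\CW$ with a given cycle are pure and bounded, so $\langle\CW\rangle=1+\cdots$ is invertible. Let $\FX$ consist of the sheaves over $B^\flat$ with $\Hom(\CT_{\mu_1},F)=0=\Hom(F,\CF_{\mu_2})$.

Taking the maximal subsheaf in $\CT_{\mu_2}$ identifies $\FX$ with the extensions of $\FN^{\mu_2}$ by $\CW$. Taking the maximal quotient in $\CF_{\mu_1}$ identifies it with the extensions of $\CW$ by $\FN^{\mu_1}$. In both cases one factor is null, so $\Ext^2(F'',F')^\vee=\Hom(F',F'')=0$. Thus
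\[
\langle\CW\rangle\langle\FN^{\mu_2}\rangle=\langle\FN^{\mu_1}\rangle\langle\CW\rangle ,
\]
and $\FN^\mu_{\gamma,\chi}$ and $\FN^0_{\gamma,\chi}$ have the same class over $B^\flat$.

Pass to the Grothendieck group of mixed Hodge modules with all $\BL^n-1$ inverted. This localization is injective, as the group is free over $\BZ[\BL^{\pm1}]$. The class of either gerbe becomes the class of its underlying space divided by $\BL-1$. One sees this by removing the zero section from $\mathcal V$, which leaves a projective bundle over that space. So the two direct images have the same class. They are pure of the same weight, hence isomorphic.
\end{proof}

\section{Hecke modifications}

\subsection{Overview}
In this section $S=X$ and $\mu=0$. Then $N^s_\gamma$ is the usual moduli space of stable sheaves with Euler characteristic zero.

\begin{thm}\label{zero}
Over $B^\flat$, the complex $\CI^0_\gamma$ is isomorphic to $\CP_\gamma$ if $\gamma$ is integral, and vanishes otherwise.
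\end{thm}

Put $g=g_\gamma$ and $k=k(\gamma)$. For $b\in B^\flat$ we have
\begin{equation}\label{costalk}
H^j_b(\CG^0_\gamma)=H_{2g+k-1-j}(N_{\gamma,b}),
\end{equation}
which vanishes for $j<k-1$ by Proposition \ref{dim}. By Proposition \ref{support}, every support of $\CI_\gamma^0$ is detected in degree $k-1$. We first identify the costalk in this degree with a group of cycles on the stable locus. Then we show that all these cycles are negligible if $b$ contains a $(-2)$-curve.

\begin{lem}\label{inj}
Restriction gives an isomorphism $H^{k-1}_b(\CI^0_\gamma)\simeq H^{\mathrm{BM}}_{2g}(N^s_{\gamma,b})$.
\end{lem}

\begin{proof}
The map is surjective: take the closure of a component in $N_{\gamma,b}$ and project its class to the summand $I_\gamma$. The same holds for each $\lambda\le\gamma$. So the summand $\CI^0_\lambda$ in \eqref{ss} contributes at least $n_\lambda$ dimensions to $H_b^{k-1}$, where $n_\lambda$ is the number of $g_\lambda$-dimensional components of the corresponding fiber of $N^s_\lambda$. By the proof of Proposition \ref{semismall}, the fiber $N_{\gamma,b}$ has exactly $\sum n_\lambda\dim V(\lambda)_\gamma$ components of dimension $g$. In view of \eqref{costalk}, all these inequalities are equalities.
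\end{proof}

\subsection{Hall products}
We recall the cohomological Hall algebra of $X$ \cite{KV}. The stack of exact sequences $0\to F'\to F\to G\to0$ is proper over the stack of sheaves $F$. Its map to the stack of pairs $(G,F')$ has a virtual pullback of relative dimension $c_1(G)\cdot c_1(F')$. Pulling back and pushing forward defines an associative product $x*y$ on Borel--Moore homology. In our convention $x$ refers to the quotient.

The construction is compatible with closed supports and with additional parameter spaces. Since subsheaves of pure sheaves are pure, the algebra acts on the homology of the stacks of pure sheaves.

Let $A(b,d)=H^{\mathrm{BM}}_{2g_b-2}(\FM_{b,d})$. By Proposition \ref{dim}, it consists of the possibly infinite combinations of components of dimension $g_b-1$, which we call \emph{top components}.

Fix a $(-2)$-curve $R$ contained in $b$. The stack $\Coh_{n,d}(R)$ of sheaves on $R$ with rank $n\geq1$ and Euler characteristic $d$ is smooth and irreducible of dimension $-n^2$. Its fundamental class $e_{n,d}$ acts as a map
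\[
A(b-nR,d')\to A(b,d+d').
\]
The next argument is modelled on Lusztig's construction of the semicanonical basis \cite{Lus00}.

\begin{lem}\label{span}
The restrictions of the classes $e_{n,d}*y$, with $n\ge1$, $d\in\BZ$ and $y\in A(b-nR,-d)$, span $H^{\mathrm{BM}}_{2g}(N^s_{\gamma,b})$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a top component of $\FM_{b,0}$. Let $\varepsilon(\Lambda)=(n,d)$ be the rank and the Euler characteristic of $F|_R$ for its general member $F$. By Lemma \ref{fiber}, the map $F\mapsto I_RF$ on the locus with these invariants has irreducible fibers of dimension $g_b-g_{b-nR}$. Hence $\Lambda$ dominates a top component $\Lambda'$ of $\FM_{b-nR,-d}$, and $\Lambda$ is determined by $(n,d,\Lambda')$.

A sheaf $F$ in the support of $e_{n,d}*[\Lambda']$ has a subsheaf $F'\in\Lambda'$ with quotient in $\Coh_{n,d}(R)$. So the invariants of $F|_R$ are lexicographically at least $(n,d)$, with equality only if $F'=I_RF$. Over a general point of $\Lambda$ the stack of such exact sequences has the expected dimension, so its virtual multiplicity is positive. Therefore
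\[
e_{n,d}*[\Lambda']=c\,[\Lambda]+(\text{components with larger }\varepsilon),\qquad c>0.
\]
Only finitely many components meet the stable locus, and descending induction on $\varepsilon$ completes the proof.
\end{proof}

\subsection{A commutation relation}
Let $C$ be the reduced support of $b$. Let $\tau$ be the fundamental class of the stack $X\times B\mathbb G_m$ of sheaves $\CO_p$. In products with $\tau$ we retain $p$ as a parameter. For a homology class $y$ on $\FM_{b,d}$, the product $\tau*y$ is then a class on $\FM_{b,d+1}\times C$. For $\eta\in H^*(C)$ we define the Hecke operator
\[
T_\eta(y)=\mathrm{pr}_{1*}\bigl(\eta\cap(\tau*y)\bigr);
\]
compare \cite{HMMS,DHKSV}. We define it in the same way for subcycles of $b$. The operator $T_1$ raises the dimension by one, and $T_\eta$ preserves it for $\eta\in H^2(C)$.

\begin{lem}\label{comm}
For $\eta\in H^2(C)$ and $y\in A(b-nR,d')$, we have
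\[
T_\eta(e_{n,d}*y)-e_{n,d}*T_\eta(y)=(-1)^{n-1}n\,(\eta\cdot R)\;e_{n,d+1}*y .
\]
\end{lem}

\begin{proof}
Consider $\tau*e_{n,d}-e_{n,d}*\tau$. It is a class of dimension $1-n^2$ on the stack of pairs $(G^+,p)$, where $G^+$ is an extension, in either order, of $\CO_p$ and a sheaf $G$ on $R$. The two products agree where $p\notin R$. For $p\in R$, the sheaf $I_RG^+$ is $0$ or $\CO_p$. By Lemma \ref{fiber}, the second case occurs in dimension at most $-n^2$. So the commutator equals $c\,[\Coh_{n,d+1}(R)\times R]$ for some $c$.

We compute $c$ on the open set where $G^+$ is a vector bundle on $R$. Only $\tau*e_{n,d}$ contributes there. For $G$ locally free and $p$ near $R$, the complex $R\Hom(\CO_p,G)[1]$ is represented by a map of bundles of rank $n$, equal to an isomorphism times the equation of $R$. So the nonsplit extensions are parameterized by $G$, a point $p\in R$, and a line $\ell\subset G|_p$. For fixed $p$, the excess bundle is $\Hom(\ell,G|_p/\ell)$.

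The fiber over $(G^+,p)$ is the space $\BP^{n-1}$ of hyperplanes in $G^+|_p$. On it, $G|_p/\ell$ is the universal hyperplane and $\ell$ is the universal quotient. The excess bundle is thus the cotangent bundle, and $c=(-1)^{n-1}n$. Now multiply by $y$, use associativity, and cap with $\eta$.
\end{proof}

\subsection{Negligible Hecke modifications}
Let $Z\subset B^\flat$ be irreducible, with general point $b$.

\begin{lem}\label{neg}
Let $\eta\in H^2(C)$ satisfy $\eta\cdot b=0$, and let $y\in A(b,-1)$. Under Lemma \ref{inj}, the restriction of $T_\eta(y)$ to $N^s_{\gamma,b}$ is a negligible class.
\end{lem}

\begin{proof}
Let $N^-$ be the moduli space of stable sheaves with class $\gamma$ and Euler characteristic $-1$. Here semistability and stability both say that all nonzero subsheaves have negative Euler characteristic. So $N^-$ is a fine moduli space, projective over $B^\flat$ and nonsingular of dimension $\gamma^2+1$. Put $\CK=Rh_*\BQ_{N^-}[\gamma^2+1]$. Its costalks are given by the analogue of \eqref{costalk}.

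A subsheaf of colength one in a sheaf of $N^s_\gamma$ belongs to $N^-$. Hence the restriction of $T_\eta(y)$ depends only on the class $y\in H_{2g}(N_b^-)=H^{k-1}_b(\CK)$.

\medskip
\noindent\textbf{Step 1.}
The Chern character $\mathrm{ch}_2$ of the universal sheaf, taken with supports in $C$, has a K\"unneth component in $H^2(\FM_{b,d})\otimes H_2(C)$. Let $\xi$ be its contraction with $\eta$. On the stack of sequences $0\to F_-\to F\to\CO_p\to0$, additivity gives $\xi(F)-\xi(F_-)=p^*\eta$. Also $T_1(y)=0$, because its dimension exceeds that of $\FM_{b,0}$. By the projection formula,
\begin{equation}\label{hecke}
T_\eta(y)=\xi\cap T_1(y)-T_1(\xi\cap y)=-T_1(\xi\cap y).
\end{equation}

\medskip
\noindent\textbf{Step 2.}
Since $\eta\cdot b=0$, the class $\xi$ on $N^-_b$ is independent of the choice of universal sheaf. Tensoring with the universal flat line bundle changes $\mathrm{ch}_2$ by an element of $H^1(\BT)\otimes H_1(C)$, so $\partial_x\xi=0$ for all $x$. Moreover $\partial_xy=0$ for degree reasons. Hence $\xi\cap y\in H_b^{k+1}(\CK)$ is killed by all $\partial_x$. It is negligible: this follows from Proposition \ref{support}(2) if $Z$ is a support of $\CK$, and is automatic otherwise.

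\medskip
\noindent\textbf{Step 3.}
The pairs $F_-\subset F$ of colength one with $F\in N^s_\gamma$ form a scheme which is proper over $N^s_\gamma$. Represent $R\Hom(\CO_p,F_-)[1]$ by a map of vector bundles on $N^-\times X$. Our scheme is then open in the zero locus of a section of a vector bundle on a projective bundle over $N^-\times X$. Its virtual class is an algebraic cycle of dimension $\gamma^2+2$, and convolution with this cycle is $T_1$ over the stable locus.

Push the cycle to $N^-\times_{B^\flat}N^s_\gamma$ and take its closure in $N^-\times_{B^\flat}N_\gamma$. Both factors are nonsingular and proper over $B^\flat$. So the closure defines a morphism $\CK\to\CG^0_\gamma[-2]$, which acts on costalks by convolution \cite[Section 8.6]{CG}. We compose it with the projection to $\CI^0_\gamma[-2]$. The image of $\xi\cap y$ is negligible, and it restricts to $T_1(\xi\cap y)$ on $N^s_{\gamma,b}$. We conclude by \eqref{hecke}.
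\end{proof}

\subsection{Proof of Theorem \ref{zero}}
Let $Z$ be a support of $\CI^0_\gamma$, with general point $b$. By Proposition \ref{support}, the space $W=W^{k-1}(\CI_\gamma^0)$ is nonzero. Restriction to the stable locus and Lemma \ref{inj} give a surjection $\phi:A(b,0)\to W$.

Suppose that $b$ contains a $(-2)$-curve $R$. We show by induction on $d$ that
\begin{equation}\label{vanish}
\phi(e_{n,d}*y)=0\qquad\text{for all }n\geq 1\text{ and }y\in A(b-nR,-d).
\end{equation}
For $d\le0$ this holds because a stable sheaf with Euler characteristic zero has no nontrivial quotient with Euler characteristic $\le0$.

For the inductive step, note that $b$ also has a non-null component. So there is $\eta\in H^2(C)$ with $\eta\cdot b=0$ and $\eta\cdot R\ne0$. For $y\in A(b-nR,-d-1)$, Lemma \ref{comm} writes a nonzero multiple of $e_{n,d+1}*y$ as
\[
T_\eta(e_{n,d}*y)-e_{n,d}*T_\eta(y).
\]
The map $\phi$ kills the first term by Lemma \ref{neg}, and the second by induction. This proves \eqref{vanish}. Lemma \ref{span} now gives $W=0$, a contradiction.

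Hence $b$ is an integral curve, and $\gamma$ is integral. Over the nonsingular curves, $N_\gamma$ is a torsor under the relative Jacobian. So the part of $\CI^0_\gamma$ with full support is $\CP_\gamma$; see \cite[Proposition 2.2]{MS}.

The compactified Jacobian of $b$ is irreducible \cite{AIK}, so $H^{k-1}_b(\CI^0_\gamma)$ is one-dimensional. The summand $\BQ[\dim|\gamma|+g]$ of $\CP_\gamma$ already has its costalk in degree $\dim|\gamma|-g=k-1$. Since $W\neq0$, the support $Z$ is the whole base. \qed

\section{Proof of the main theorem}

\subsection{Proof of Theorem \ref{thm2}}
Irreducibility and the dimension are given by Theorem \ref{irred}. All supports on both sides of \eqref{main} meet $B^\flat$, by Proposition \ref{flat} and the definition of $\CP_\lambda$. Both sides are sums of shifted semisimple Hodge modules, so it suffices to compare them over $B^\flat$. There $Rh_*\IC_M=\CI^\mu_{\tb}$, because a general object of $\FN_{\tb}$ is a line bundle on an integral curve.

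Let $\gamma$ be a $\Phi_\mu$-dominant class with $\tb-\gamma\in\sum\BZ_{\ge0}\alpha_i$. Apply Proposition \ref{semismall} to $(S,\mu)$ and to $(X,0)$. With Proposition \ref{wall} and Theorem \ref{zero}, this gives
\begin{equation}\label{compare}
\bigoplus_\nu V_\mu(\nu)_\gamma\otimes\CI^\mu_\nu\simeq\CG^\mu_\gamma\simeq\CG^0_\gamma\simeq\bigoplus_{\lambda\le\gamma,\ \lambda\ \mathrm{integral}}V(\lambda)_\gamma\otimes\CP_\lambda .
\end{equation}
Restricting $V(\lambda)$ to $\Fg_\mu$ yields
\[
\dim V(\lambda)_\gamma=\sum_\nu m_\mu(\lambda,\nu)\dim V_\mu(\nu)_\gamma .
\]
Only finitely many classes below $\tb$ are effective, and $\dim V_\mu(\gamma)_\gamma=1$. By induction on $\gamma$, we may cancel the terms with $\nu\ne\gamma$ from the two semisimple complexes in \eqref{compare}. What remains is
\[
\CI^\mu_\gamma\simeq\bigoplus_{\lambda\le\gamma,\ \lambda\ \mathrm{integral}}\CP_\lambda^{\oplus m_\mu(\lambda,\gamma)}.
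\]
For $\gamma=\tb$ this is \eqref{main}. \qed

\subsection{Proof of Corollary \ref{betti}}
The moduli space $M_{\gamma,1}$ of $X$ is independent of the polarization and contains only stable sheaves. They have $\Ext^2(F,F)=0$ by Lemma \ref{push}. So this space deforms with $X$ in a smooth projective family, and its Betti numbers are those of the space for $X'$. No root is proportional to $\gamma$, so a general polarization $L$ satisfies $(L\cdot\alpha)/(L\cdot\gamma)\notin\BZ$ for all $\alpha\in\Phi$. Then $\Fg_\mu$ is the Cartan subalgebra and $m_\mu(\lambda,\gamma)=\dim V(\lambda)_\gamma$. The corollary follows by taking cohomology in \eqref{main}. \qed

\end{document}
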